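# The exact range of formality for higher complements of oriented matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron and Lyskov identified the cohomology ring of the $n$-th complement of any oriented matroid with a higher Orlik–Solomon algebra, naturally in weak maps. We determine how far this identification lifts to rational cochains. For every $n\ge2$ it always lifts through arity $2n-1$, and it can fail in arity $2n$. Thus higher complements need not be formal, and their rational homotopy type is not determined by the underlying matroid. We also give an arrangement of 30 pseudolines whose Salvetti complex has a fundamental group that is not 1-formal.

## 1. Introduction

Let $\mathcal M$ be a loopless oriented matroid of rank $r$ on $E$, represented by central pseudohyperplanes $H_e\subset\mathbb R^r$. For $n\ge 2$ put
$$U_n(\mathcal M)=(\mathbb R^r)^n\setminus\bigcup_{e\in E}H_e^{\times n}.$$
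The space $U_2(\mathcal M)$ is homotopy equivalent to the Salvetti complex.

### Previous results

The main theorem of Coron and Lyskov [CL] is an isomorphism
$$H^*(U_n(\mathcal M);\mathbb Z)\cong \mathrm{OS}_n(\mathcal M),\tag{1}$$
natural in signed weak maps. It extends results of Gel'fand–Rybnikov and Björner–Ziegler for $n=2$ [BZ], and of de Longueville–Schultz for linear arrangements [dLS].

For linear arrangements, (1) is known to lift to rational cochains in several cases; that is, the complement is formal. This is due to Brieskorn for $n=2$ [B], to Feichtner–Yuzvinsky for even $n$ [FY], and to Kontsevich and Lambrechts–Volić for braid arrangements and all $n$ [LV]. In particular, complex arrangements with the same matroid, such as Rybnikov's pair [R], have the same rational homotopy type.

To our knowledge, formality was undecided for general oriented matroids, even for $n=2$. Delucchi and Falk [DF] showed that the non-Pappus group is not an arrangement group, but their obstruction lies in the cohomology ring. Sugawara [Sg] varied the homotopy type within a fixed combinatorial type by knotting lines, in the larger class of topological line arrangements.

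### New results

Call a space *formal through arity $k$* if its rational polynomial forms are $C_\infty$-quasi-isomorphic to a $C_\infty$-structure on its cohomology with $m_1=0$, $m_2$ the cup product, and $m_3=\dots=m_k=0$. A formal space is formal through every arity.

**Theorem A.** Let $n\ge2$.

1. Let $(R,\nu)$ be $(\mathbb Z,n-1)$, $(\mathbb Z[\frac12],2n-2)$ or $(\mathbb Q,2n-2)$. The cochain algebra $C^*(U_n(\mathcal M);R)$ is quasi-isomorphic to a minimal $A_\infty$-structure on the algebra $\mathrm{OS}_n(\mathcal M)\otimes R$ with $m_k=0$ unless $k\equiv2\pmod\nu$. Every weak map $\phi$ is represented by an $A_\infty$-morphism with $\phi_1=\mathrm{OS}_n(\phi)$ and $\phi_k=0$ unless $k\equiv1\pmod \nu$. Over $\mathbb Q$ these can be taken $C_\infty$, so $U_n(\mathcal M)$ is formal through arity $2n-1$.
2. If $r\le 2n-3$, or if $\mathcal M$ is realizable, then $U_n(\mathcal M)$ is formal.

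**Theorem B.** For every $n\ge2$ there are two oriented matroids $\mathcal M_0,\mathcal M_1$ with the same underlying matroid such that $\mathcal M_0$ is realizable and $U_n(\mathcal M_1)$ is not formal through arity $2n$.

Together these give the sharp refinement of (1):

> **All the spaces $U_n(\mathcal M)$ are formal through arity $k$ if and only if $k\le 2n-1$.**

The spaces $U_n(\mathcal M_0)$ and $U_n(\mathcal M_1)$ have different rational homotopy types. For even $n$ their integral cohomology rings are isomorphic.

**Theorem C.** There is an explicit rank 3 oriented matroid $\mathcal N$ on 30 elements such that $\pi_1U_2(\mathcal N)$ is not 1-formal.

Hence $U_n(\mathcal M)$ is formal for all rank 3 oriented matroids if and only if $n\ge3$. We do not determine the least rank of a non-formal example when $n\ge 3$.

Theorem A uses familiar symmetry and weight arguments (compare [FW], [D], [CH]). The main work is Theorem B. In §5 we build an oriented matroid from an almost flat line bundle $W$ on a torus. In §6 we detect $c_1(W)^n$ in the diagram of its subarrangement complements. Section 4 transfers such obstructions to a single space, by a variant of the Lawrence construction. The link between configurations, characteristic classes and the dilogarithm is inspired by Gel'fand and MacPherson [GM].

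## 2. Conventions and quoted results

The ring $\mathrm{OS}_n(\mathcal M)$ is graded-commutative, with generators $\omega_e$ of degree $n-1$. The relations are $\omega_e^2=0$ and, for each signed circuit $C$ with support $\{e_1,\dots,e_d\}$,
$$\textstyle\sum_i\pm\,\omega_{e_1}\cdots\widehat{\omega_{e_i}}\cdots\omega_{e_d}=0 .$$
The sign is $(-1)^i$ for even $n$ and $C(e_i)$ for odd $n$. The ring is zero if there is a loop. Classes of degree $p(n-1)$ are said to have *weight* $p$.

Choose smooth functions $f_e:\mathbb R^r\to\mathbb R$ that are positive, zero and negative on $H_e^+$, $H_e$ and $H_e^-$ respectively. Put $V=(\mathbb R^r)^n$ and $x_e=f_e^{\times n}:V\to\mathbb R^n$. For $S\subseteq E$ put
$$V_S=\{x_e=0\text{ for all }e\in S\},\qquad X_S=\{x_e\ne0\text{ for all }e\in S\}.$$
Let $\omega$ be the normalized angular form on $\mathbb R^n\setminus0$, and let $\omega_e=x_e^*\omega$.

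We use the following results of [CL].

**(CL1)** [CL, §4] The space $U_n(\mathcal M)$ is modelled by a poset $\mathsf{WTopes}_n(\mathcal M)$. Its elements are pairs $(X,w)\in\{\pm\}^E\times[n]^E$ such that $X$ contains no signed circuit on which $w$ is constant. We have $(X,w)\le(X',w')$ if, for each $e$, either $w(e)<w'(e)$ or the two pairs agree at $e$. Signed weak maps act by pulling back $X$ and $w$.

**(CL2)** [CL, §6.2] The isomorphism (1) holds and is natural. In particular $H^*(X_S)=\mathrm{OS}_n(\mathcal M|S)$, with generators $[\omega_e]$. For $e\notin S$ there is an exact sequence, natural in $S$,
$$0\to \mathrm{OS}_n(\mathcal M|S)\to \mathrm{OS}_n(\mathcal M|(S\cup e))\to \mathrm{OS}_n((\mathcal M/e)|S)\to0,$$
whose surjection lowers weight by one.

**(CL3)** [CL, §§6.3, 7] The fundamental groupoid of $U_2(\mathcal M)$ is equivalent to the Deligne groupoid $\mathcal G(\mathcal M)$. Its objects are topes and its generators are $\gamma_{XX'}:X\to X'$. Composing left to right, the relations are $\gamma_{XX'}\gamma_{X'X''}=\gamma_{XX''}$ whenever no element separates both $X,X'$ and $X',X''$. A *meridian* of $e$ is a loop $\gamma_{XX'}\gamma_{X'X}$ with $X,X'$ adjacent across $e$. Restriction to a subset is surjective on vertex groups. If $\mathcal M$ is simple, its kernel is normally generated by the meridians of the deleted elements. The loop $\gamma_{X,-X}\gamma_{-X,X}$ is central.

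For homotopy transfer and $\infty$-morphisms see [LoV].

## 3. Proof of Theorem A

**Part 1.** Define an involution of $\mathsf{WTopes}_n(\mathcal M)$ by reversing $X(e)$ whenever $w(e)=1$. It is well defined because signed circuits are closed under negation. It preserves the order and commutes with weak maps.

For a single element, the order complex is a join of $n$ copies of $S^0$, and the involution reflects one of them. By naturality it sends each $\omega_e$ to $-\omega_e$. So it acts by $(-1)^p$ in weight $p$.

The cohomology is free, so the simplicial cochains contract onto it. If $\frac12\in R$, we contract the two eigencomplexes separately and get an equivariant contraction. Homotopy transfer gives a strictly unital minimal model, with quasi-isomorphisms in both directions. Composing these with $\phi^*$ gives the morphism $(\phi_k)$. Over $\mathbb Q$ we use polynomial forms and $C_\infty$-transfer instead.

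Since $m_k$ has degree $2-k$, it lowers weight by $(k-2)/(n-1)$. Likewise $\phi_k$ lowers weight by $(k-1)/(n-1)$. For a nonzero operation this number must be an integer, and in the equivariant case an even integer. This proves part 1.

**Part 2.** By strict unitality, a higher product vanishes unless all its inputs have positive weight. For $k\ge2n$ its output then has weight at least $k-\frac{k-2}{n-1}\ge 2n-2$. Since $\mathrm{OS}_n$ vanishes above weight $r$, the space is formal if $r\le 2n-3$.

Now suppose the $f_e$ are linear. Write $V=\mathbb C^r\times B$ with $B=(\mathbb R^r)^{n-2}$. Then $U_n(\mathcal M)$ is covered by the open sets $M_S\times B_S$, for $S\subseteq E$, where
$$M_S=\{z: f_e(z)\neq0\text{ for }e\in S\},\qquad B_S=\{b:f_e^{\times(n-2)}(b)\ne0\text{ for }e\notin S\}.$$
Every intersection has the form $M_{S'}\times B'$. Let $A(S')$ be the algebra generated by the forms $d\log f_e$ with $e\in S'$. By [B], the inclusion $A(S')\otimes\Omega(B')\to\Omega(M_{S'}\times B';\mathbb C)$ is a quasi-isomorphism. It is compatible with restrictions.

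Apply Thom–Whitney totalization [N] to the Čech nerve. This gives a commutative model $A=\bigoplus_pA_p$ of $U_n(\mathcal M)$, multiplicatively graded by the number $p$ of logarithmic factors.

Our cover refines the analogous two-set cover of $X_{\{e\}}$. In the model for that cover only $p=0,1$ occur, and the part $p=0$ computes $H^*(B)$. Hence $[\omega_e]$ lies in $H^*(A_1)$. These classes generate the cohomology, so $H^*(A_p)$ is concentrated in degree $p(n-1)$.

The subalgebra $\bigoplus_p\tau_{\le p(n-1)}A_p$ therefore maps quasi-isomorphically to both $A$ and $H^*(A)$. Formality descends from $\mathbb C$ to $\mathbb Q$ [Su]. ∎

## 4. From subarrangements to a single space

In §§4–6 coefficients are real and the Koszul sign rule is in force.

### Test complexes

A *test complex* on $E$ is a finite-dimensional vector space $Q=\bigoplus_{S\subseteq E}Q_S$, with each $Q_S$ bigraded by *level* and *weight*. We set
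$$\text{degree}=\text{level}+(n-1)\,\text{weight}.$$
It carries pairwise graded-commuting operators $\partial,s_e,t_e$ ($e\in E$), each raising level by one, subject to these conditions:

- $\partial^2=0$, and $\partial$ preserves weight and each $Q_S$.
- $s_e$ and $t_e$ map $Q_S$ to $Q_{S\cup e}$, and vanish on $Q_S$ if $e\in S$.
- $s_e$ preserves weight and $t_e$ lowers it by one.

Test complexes are closed under level shifts, cones, finite total complexes, and tensor products over disjoint ground sets. Define
$$Q(V)=\bigoplus_S\Omega(X_S)\otimes Q_S,\qquad D=d+\partial+\sum_e(s_e+\omega_et_e),$$
where the terms indexed by $e$ also restrict forms from $X_S$ to $X_{S\cup e}$. Then $D^2=0$.

Filtering by level gives a spectral sequence with $E_1=\bigoplus_SH^*(X_S)\otimes Q_S$. For degree reasons,
$$d_j\text{ lowers total weight by }\tfrac{j-1}{n-1}.\tag{2}$$

### The oriented matroid $\mathcal M^\sharp$

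In $\mathbb R^r\times\mathbb R^{E\times\{1,2\}}$ consider the hypersurfaces
$$y_{e,i}=0,\qquad y_{e,i}+f_e=0\qquad(e\in E,\ i=1,2).$$

**Lemma 4.1.** Up to homeomorphism, these form a central pseudohyperplane arrangement. The underlying matroid of its oriented matroid $\mathcal M^\sharp$ depends only on that of $\mathcal M$. If $\mathcal M$ is realizable, so is $\mathcal M^\sharp$.

*Proof.* We may replace $f_e$ by the signed distance $\bar f_e$ to $H_e$. Indeed, in each coordinate $y_{e,i}$, map the segment from $0$ to $-f_e$ linearly onto the segment from $0$ to $-\bar f_e$, and translate the two remaining rays. After this homeomorphism all the hypersurfaces are cones.

Given a subfamily, let $S$ be the set of $e$ for which it contains both hypersurfaces of some pair $(e,i)$. Let $k$ be the number of pairs that it misses entirely. Its intersection is the graph of a continuous positively homogeneous map on $\bigcap_{e\in S}H_e\times\mathbb R^k$.

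On this graph each defining function restricts to $0$, to $\pm\bar f_e$, or to $y$ or $y+\bar f_e$ for a free coordinate $y$. This verifies the pseudosphere axioms. The subfamily has rank $\operatorname{rk}S+2|E|-k$. If the $H_e$ are linear, so are the new hypersurfaces. ∎

Put $X^\sharp=U_n(\mathcal M^\sharp)$, with projection $\pi:X^\sharp\to V$. For each $e$ there is a map $(x_e,y_{e,1},y_{e,2})$ from $X^\sharp$ to
$$Y=\{(x,y_1,y_2)\in(\mathbb R^n)^3: y_i\ne0,\ y_i+x\ne0\}.$$
Let $\alpha_i,\beta_i\in H^{n-1}(Y)$ be the pullbacks of $[\omega]$ by $y_i$ and $y_i+x$, and put $u_i=\alpha_i-\beta_i$.

The classes $u_i$ vanish on the neighbourhood $\{\langle y_i,y_i+x\rangle>0,\ i=1,2\}$ of the closed set $\{x=0\}$. So $u_1+u_2$ has a closed representative $u$ that **vanishes near $\{x=0\}$**.

Put $Y^*=Y\cap\{x\ne0\}$ and $\Lambda=H^*(\mathbb R^n\setminus0)=\mathbb R\oplus\mathbb R\omega$. The ring $\Lambda$ acts on $H^*(Y^*)$ through $x$.

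**Lemma 4.2.** There is a right $\Lambda$-linear map $\mu:H^*(Y^*)\to\Lambda$, lowering weight by one, such that $\mu(u)=1$ and $\mu(ua)=0$ for every nonconstant monomial $a$ in the $\alpha_i,\beta_i$.

*Proof.* By Leray–Hirsch, a $\Lambda$-basis of $H^*(Y^*)$ is
$$1,\ u_1,\ u_2,\ \beta_1,\ \beta_2,\ u_1u_2,\ u_1\beta_2,\ u_2\beta_1,\ \beta_1\beta_2 .$$
In both parities the circuit relation reads $\alpha_i\beta_i=u_i\omega$. Hence
$$u_i\beta_i=u_i\omega,\qquad u_i^2=c\,u_i\omega,\qquad\text{where }c=(-1)^n-1 .$$
Set
$$\mu(u_i)=\tfrac12,\qquad \mu(u_1\beta_2)=\mu(u_2\beta_1)=-\tfrac12\omega,\qquad\mu(u_1u_2)=-\tfrac c2\omega,$$
and let $\mu$ vanish on the other basis elements. Then also $\mu(u_2u_1)=-\frac c2\omega$, because either $c=0$ or the $u_i$ commute. It follows that $\mu(u\beta_i)=\mu(uu_i)=0$. For longer monomials the value has weight at least two, so it is zero. ∎

**Proposition 4.3.** If $X^\sharp$ is formal through arity $2n$, then $d_2=\dots=d_{2n-1}=0$ in the spectral sequence of $Q(V)$, for every test complex $Q$.

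*Proof.* **Step 1: a comparison map.** Let $u_e$ be the pullback of the form $u$ by the $e$-th map $X^\sharp\to Y$. The form $u_e\omega_e$ extends by zero to a closed form on $X^\sharp$.

Introduce graded-commuting symbols $\bar u_e$ of degree $1-n$ and level $0$. Put $\mathbf u_e=\bar u_eu_e$, which has degree zero. A subscript $S$ denotes the product over $e\in S$. Let $Q^\sharp=\bigoplus_S\bar u_SQ_S$, and give $\Omega(X^\sharp)\otimes Q^\sharp$ the differential
$$d+\partial+\gamma,\qquad \gamma=\sum_e\mathbf u_e(s_e+\omega_et_e).$$

For $\eta\in\Omega(X_S)$, the form $u_S\,\pi^*\eta$ extends smoothly by zero to $X^\sharp$. Therefore
$$b:Q(V)\to\Omega(X^\sharp)\otimes Q^\sharp,\qquad \eta\otimes q\mapsto \mathbf u_S\,\pi^*\eta\otimes q\quad(q\in Q_S)$$
is a well-defined chain map preserving level.

**Step 2: $b$ is injective on $E_2$.** Let $Y_S\subset X^\sharp$ consist of the points over $X_S$ at which $y_{e,i}=(1+|x_e|,0,\dots,0)$ for all $e\notin S$. This is the pullback to $X_S$ of the bundle $(Y^*)^S\to(\mathbb R^n\setminus0)^S$. By Leray–Hirsch,
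$$H^*(Y_S)=H^*(Y^*)^{\otimes S}\otimes_{\Lambda^{\otimes S}}H^*(X_S).$$

Regard $\mu$ as a degree zero map $\bar u\,H^*(Y^*)\to\Lambda$. Restricting to $Y_S$ and applying $\mu$ in each factor defines
$$\mu_S:\bar u_SH^*(X^\sharp)\to H^*(X_S),\qquad\text{with }\mu_S[\mathbf u_S\pi^*\eta]=[\eta].$$
We claim that, for $e\notin S$ and $\zeta\in\{1,\omega_e\}$,
$$\mu_{S\cup e}([\mathbf u_e\zeta]\,a)=[\zeta]\,\mu_S(a)|_{X_{S\cup e}}.\tag{3}$$

By (CL2) for $\mathcal M^\sharp$, it suffices to check this when $a$ is $\bar u_S$ times a monomial in the classes $\alpha,\beta$. Both sides are then products of one factor for each element of $E$. The factors at elements other than $e$ agree.

The classes $\alpha_{e,i},\beta_{e,i}$ vanish on $Y_S$, because there $y_{e,i}$ and $y_{e,i}+x_e$ lie in a fixed open half-space. So on the right the factor at $e$ is $\zeta$ if $a$ involves none of these classes, and zero otherwise. Lemma 4.2 gives the same factor on the left. This proves (3).

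By (3), the maps $\mu_S$ form a chain map on $E_1$ that is left inverse to $b$. So $b$ is injective on $E_2$.

**Step 3: the differentials of the target.** Let $g$ be a $C_\infty$-quasi-isomorphism from $\Omega(X^\sharp)$ to a minimal model $H$ with $m_3=\dots=m_{2n}=0$.

The operators $\bar u_es_e$ and $\bar u_et_e$ generate a nilpotent graded-commutative algebra $\mathcal B$, which graded-commutes with $\partial$. The element $\gamma\in\Omega(X^\sharp)\otimes\mathcal B$ satisfies $d\gamma=\gamma^2=0$.

Extend $g$ multilinearly over $\mathcal B$. It vanishes on shuffles, so $g_j(\gamma,\dots,\gamma)=0$ for $j\ge2$. Thus $g$ sends the Maurer–Cartan element $\gamma$ to $\gamma'=g_1(\gamma)$. Twisting by $\gamma$ gives a filtered chain map $\sum_{j\ge0}\pm g_{j+1}(\gamma,\dots,\gamma,-)$ from $\Omega(X^\sharp)\otimes Q^\sharp$ to
$$\Big(H\otimes Q^\sharp,\ \ \partial+\sum_{j\ge1}\pm m_{j+1}(\gamma',\dots,\gamma',-)\Big).$$
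This map is an isomorphism on $E_1$. The $j$-th term of the last differential raises level by $j$, and it vanishes for $2\le j\le2n-1$. Hence $d_2=\dots=d_{2n-1}=0$ in the target of $b$.

By Step 2 and induction on the page, the same holds for $Q(V)$. ∎

## 5. An oriented matroid from a line bundle

Let $\mathbb T=\mathbb R^{2n}/\mathbb Z^{2n}$. Cut it into $m^{2n}$ cubes and triangulate each in the standard way. This gives a triangulation $K$ with vertex set $K_0$, whose vertex degrees are bounded independently of $m$. Order $K_0$, and let $k(\sigma)$ be the first vertex of a simplex $\sigma$.

Given unit vectors $\xi_k$ in a Hermitian line, consider the complex linear forms on $\mathbb C^{K_0}$
$$z_k\quad(k\in K_0),\qquad c_\sigma=\sum_{k\in\sigma}\frac{\xi_k}{\xi_{k(\sigma)}}z_k\quad(\sigma\in K).$$
Index their real and imaginary parts by $Z=\{z_k^1,z_k^2\}$ and $C=\{c^1_\sigma,c^2_\sigma\}$, and put $E=Z\sqcup C$. These real linear forms are the columns of a matrix $\mathsf A(\xi)$ with $2|K_0|$ rows. The *carrier* of $z^i_k$ is $\{k\}$, and that of $c_\sigma^i$ is $\sigma$.

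Let $W$ be a Hermitian line bundle on $\mathbb T$ with a unitary connection. For $\xi_k\in W_k$ and $p$ close to $k$, let $\xi_k(p)\in W_p$ be its parallel transport along the shortest segment.

**Proposition 5.1.** For all large $m$ there are unit vectors $\xi_k\in W_k$ and a loopless oriented matroid $\mathcal M(W)$ on $E$ with the following properties.

1. If $p$ lies in a closed simplex $\Delta$, then the restriction of $\mathcal M(W)$ to the elements with carrier in $\Delta$ is realized by the corresponding columns of $\mathsf A(\xi(p))$.
2. The underlying matroid does not depend on $W$.
3. For the trivial bundle with trivial connection, $\mathcal M(W)$ is realizable.

*Proof.* Put $r=2^{2n+3}$. At most $r$ elements have carrier in a given simplex.

Call $B\subseteq E$ a *cluster* if $|B|\le2r$ and the intersection graph of its carriers is connected. Call $p$ *near* $B$ if it is within distance $2r\sqrt{2n}/m$ of every vertex of these carriers. Each such vertex is itself near $B$, and a point near $B$ is near every cluster contained in $B$.

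**Step 1: generic frames.** Consider the minors $P(\xi)$ of $\mathsf A(\xi)$ whose column set is a cluster and which do not vanish identically. Up to renaming variables, they belong to a finite list of real trigonometric polynomials, independent of $m$. Each involves boundedly many variables, and each variable occurs in boundedly many of them.

For each $P$ fix a point $p_P$ near its cluster. Choose the $\xi_k$ independently and uniformly. The event $|P(\xi(p_P))|<\delta$ has probability tending to zero with $\delta$, uniformly in $P$ and $m$. Each event is mutually independent of all but boundedly many others. By the Lovász local lemma [AS], there is $\delta>0$, independent of $m$, for which some choice avoids all these events.

Let $p$ be another point near the cluster. The ratios $\xi_k/\xi_l$ at $p$ and at $p_P$ differ by the holonomy of a loop of length $O(1/m)$. So for large $m$, **each $P(\xi(p))$ has the same nonzero sign at all points $p$ near its cluster.**

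**Step 2: compatible matrices.** For $|B|\le2r$, define a matrix $\mathsf A_B$ with column set $B$ as follows. Split $B$ into maximal clusters, choose a point $p$ near each, and use the columns of $\mathsf A(\xi(p))$ on that cluster.

Consider a minor of $\mathsf A_B$ with column set $B_0\subseteq B$. Different maximal clusters of $B_0$ use disjoint sets of rows. So the minor is either forced to be zero or is a fixed sign times a product of cluster minors. By Step 1 its sign is independent of $B$ and of the chosen points. It vanishes exactly when the corresponding minor of $\mathsf A(\xi)$ vanishes identically.

**Step 3: gluing.** Let $\Pi$ be the $r\times2|K_0|$ matrix with entries $\Pi_{ij}=j^i\tau^{2^j}$. Its minor on the first $|I|$ rows and the columns $I$ is a positive constant times $\tau^{\sum_{j\in I}2^j}$.

Take $\tau$ large and let $B_0\subseteq B$ with $|B_0|\le r$. By Cauchy–Binet, the minor of $\Pi\mathsf A_B$ on the first $|B_0|$ rows and the columns $B_0$ has the sign of one minor of $\mathsf A_B$. It is the nonzero minor on columns $B_0$ whose row set $I$ maximizes $\sum_{j\in I}2^j$. If there is none, the sign is zero. In particular this sign is independent of $B$. It also follows that $\Pi$ is injective on the span of any $r$ columns of $\mathsf A_B$.

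Thus
$$\chi(e_1,\dots,e_r)=\operatorname{sign}\det\big((\Pi\mathsf A_B)_{e_1},\dots,(\Pi\mathsf A_B)_{e_r}\big)\qquad(B\supseteq\{e_1,\dots,e_r\})$$
is well defined and alternating. It is nonzero on any $r$ distinct elements of $Z$. Each instance of the chirotope exchange axiom [BLSWZ, Definition 3.5.3] involves at most $2r$ elements, and on these $\chi$ comes from one real matrix. So $\chi$ is the chirotope of an oriented matroid $\mathcal M(W)$.

Given at most $r$ elements, adjoin $r$ elements of $Z$ to get a spanning set $B$. Then $\mathcal M(W)|B$ is realized by $\Pi\mathsf A_B$. The injectivity of $\Pi$ and Step 2 now give looplessness and property 1. The vanishing criterion in Step 2 gives property 2. For the trivial connection, $\xi(p)$ is constant and $\Pi\mathsf A(\xi)$ is a global realization. ∎

## 6. Proof of Theorem B

Choose $W$ with $c_1(W)=[\sum_{i=1}^n dp_{2i-1}\wedge dp_{2i}]$. Then $c_1(W)^n\ne0$ in $H^{2n}(\mathbb T;\mathbb R)$. In this section $\mathcal M=\mathcal M(W)$. We construct a test complex with $d_{2n-1}\neq0$.

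### A cover and a section

Let $p_\sigma$, for $\sigma\in K$, be the barycentric coordinates of $p\in\mathbb T$ in the barycentric subdivision of $K$. Put
$$\varepsilon=\tfrac1{4n+4},\qquad\rho_\sigma(p)=\max(p_\sigma-\varepsilon,0).$$
Choose a finite good cover $(O_i)$ of $\mathbb T$ such that every $p_\sigma$ varies by less than $\varepsilon$ on every $O_i$.

Let $I$ range over the nonempty index sets with $O_I=\bigcap_{i\in I}O_i\neq\varnothing$. Put
$$\mathbf a_I=\{\sigma:\rho_\sigma>0\text{ everywhere on }\textstyle\bigcup_{i\in I}O_i\},\qquad
\mathbf b_I=\{\sigma:\rho_\sigma>0\text{ somewhere on }\textstyle\bigcup_{i\in I}O_i\}.$$
Take $p\in O_I$. Every $\sigma\in\mathbf b_I$ has $p_\sigma>0$, so $\mathbf b_I$ is a chain of faces of a simplex $\Delta\ni p$. Some $p_\sigma$ is at least $1/(2n+1)>2\varepsilon$, so $\mathbf a_I\ne\varnothing$. Define
$$C_I=\{c^1_\sigma,c^2_\sigma:\sigma\in\mathbf a_I\},\qquad Z_I=\{z^1_k,z^2_k:k\in\max\mathbf b_I\setminus\min\mathbf b_I\}.$$
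As $I$ grows, $C_I$ shrinks and $Z_I$ grows.

Use the realization at $p$ from Proposition 5.1(1). On the subspace where the forms in $Z_I$ vanish,
$$c_\sigma(z)\,\xi_{k(\sigma)}(p)=\sum_{k\in\min\mathbf b_I}z_k\,\xi_k(p)=:w(z)\qquad\text{for all }\sigma\in\mathbf b_I.\tag{4}$$
Consequently
$$Z_I\text{ is independent},\qquad \operatorname{rk}(C_I\cup Z_I)=|Z_I|+2.\tag{5}$$

Define a continuous section of the pullback of $W^{\oplus n}$ to $\mathbb T\times V$ by
$$h(p,v)=\sum_\sigma\rho_\sigma(p)\big(x_{c^1_\sigma}(v)+\sqrt{-1}\,x_{c^2_\sigma}(v)\big)\otimes\xi_{k(\sigma)}(p).$$

**Lemma 6.1.** The open set $N_h=\{h\ne0\}$ contains $O_I\times(V_{Z_I}\setminus V_{C_I})$.

*Proof.* Let $(p,v)$ lie in the latter set. Some component $v'\in\mathbb R^r$ of $v$ has a sign vector that vanishes on $Z_I$ but not on all of $C_I$. By Proposition 5.1(1), some $z\in\mathbb C^{K_0}$ has the same signs as $v'$ on all elements with carrier in $\Delta$.

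By (4), the real inner product of $w(z)$ with the corresponding component of $h(p,v)$ is
$$\sum_{\sigma\in\mathbf b_I}\rho_\sigma(p)\big(f_{c_\sigma^1}(v')\operatorname{Re}c_\sigma(z)+f_{c_\sigma^2}(v')\operatorname{Im}c_\sigma(z)\big).$$
All terms are nonnegative, and some term with $\sigma\in\mathbf a_I$ is positive. ∎

### The test complex

We use three test complexes on a single element $e$.

- $\mathsf D_e$ has basis $1\in Q_\varnothing$ and $\epsilon\in Q_{\{e\}}$. They have weight $0$ and levels $0$ and $1$, and $s_e1=\epsilon$.
- $\mathsf J_e\supset\mathsf D_e$ has one more basis vector $\varpi\in Q_\varnothing$, of level $0$ and weight $1$, with $t_e\varpi=\epsilon$.
- $\mathsf P_e=\operatorname{Cone}(\mathsf D_e\to\mathsf J_e)[-1]$.

In the first two, all unspecified values of the operators are zero. There are morphisms $\mathsf P_e\to\mathsf D_e\to\mathbb R$, the second killing $\epsilon$.

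There is also a surjection $\mathsf P_e\to\mathbb R\varpi[-1]$, whose kernel is a shifted cone of the identity of $\mathsf D_e$. So, in computing cohomology or $E_2$, a tensor factor $\mathsf P_e$ may be replaced by a line of degree $n$ and weight $1$.

For $C'\subseteq C$ and $Z'\subseteq Z$, put
$$Q[C',Z']=\bigotimes_{e\in C'\cup Z'}\mathsf D_e\otimes\bigotimes_{e\in Z\setminus Z'}\mathsf P_e ,$$
with the trivial factor $\mathbb R$ at each $e\in C\setminus C'$. This is functorial for shrinking $C'$ and enlarging $Z'$.

For an open set $N\subseteq\mathbb T\times V$, define $Q(N)$ like $Q(V)$, using forms on $N\cap(\mathbb T\times X_S)$.

**Lemma 6.2.**

(a) Naturally in $N$ and $C'$, the complex $Q[C',Z'](N)$ computes the cohomology of the pair $(N,\ N\setminus(\mathbb T\times V_{C'\cup Z'}))$, shifted up by $n|Z\setminus Z'|$.

(b) The $E_2$-page of $Q[C',Z'](V)$ is concentrated in weight $|Z\setminus Z'|+\operatorname{rk}(C'\cup Z')$.

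(c) If $Z'$ is independent, then $Q[\varnothing,\varnothing](V)\to Q[\varnothing,Z'](V)$ is a quasi-isomorphism.

*Proof.* Put $A=C'\cup Z'$.

(a) Replace each $\mathsf P_e$ by a line. What remains is the augmented Čech–de Rham complex of the open sets $N\cap\{x_e\ne0\}$, for $e\in A$.

(b) We must show that the complex $\bigoplus_{S\subseteq A}\epsilon_S\,\mathrm{OS}_n(\mathcal M|S)$, with differential $\sum_e\epsilon_e$, has cohomology only in weight $\operatorname{rk}A$. We use induction on $|A|$, allowing loops. The case $A=\varnothing$ is clear, and deleting a loop does not change the complex.

For a non-loop $e$, (CL2) gives a surjection onto a shift of the complex for $(\mathcal M|A)/e$, lowering weight by one. Its kernel is the cone of an identity map, up to shift. This completes the induction.

(c) Add the elements of $Z'$ one at a time. Each step is surjective, and its kernel has a tensor factor $\mathsf J_e[-1]$. In this kernel replace the factors $\mathsf P$ by lines. Only subsets $S\subseteq Z'$ then occur, and for these $H^*(X_S)=\Lambda^{\otimes S}$. So the $E_1$-page is a tensor product with the acyclic factor $\mathbb R\oplus\mathbb R\varpi\xrightarrow{\cong}\Lambda\epsilon$. ∎

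Put
$$F_I=Q[C_I,Z_I],\qquad F'_I=Q[\varnothing,Z_I],\qquad G_I=\operatorname{Cone}(F_I\to F_I').$$
These are covariant in $I$. Let $F,F',G$ be their Čech total complexes, with the Čech degree added to the level. They are test complexes, and $G=\operatorname{Cone}(F\to F')$.

**Lemma 6.3.** The map $H^*(F'(V))\to H^*(G(V))$ is not injective.

*Proof.* For open $N\subseteq\mathbb T\times V$, let $\check F'(N)$ and $\check G(N)$ be the Čech total complexes of $F'_I(N\cap(O_I\times V))$ and $G_I(N\cap(O_I\times V))$. There is a commutative diagram
$$\begin{array}{ccccc}
Q[\varnothing,\varnothing](\mathbb T\times V)&\xrightarrow{\ \simeq\ }&\check F'(\mathbb T\times V)&\longrightarrow&\check G(\mathbb T\times V)\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle\simeq}\\
Q[\varnothing,\varnothing](N_h)&\longrightarrow&\check F'(N_h)&\longrightarrow&\check G(N_h).
\end{array}$$
The marked horizontal map is a quasi-isomorphism by Mayer–Vietoris, contractibility of the $O_I$, and Lemma 6.2(c).

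By Lemma 6.2(a), the complex $G_I(N)$ computes, up to shift, the cohomology of the pair
$$\big(N\setminus(\mathbb T\times V_{C_I\cup Z_I}),\ \ N\setminus(\mathbb T\times V_{Z_I})\big).$$
So Lemma 6.1 and excision show that the right vertical map is a quasi-isomorphism.

Up to shift, the left vertical map induces the pullback $H^*(\mathbb T)\to H^*(N_h)$. It kills the nonzero class $c_1(W)^n$, because this is the Euler class of $W^{\oplus n}$ and $h$ has no zero on $N_h$.

Hence the upper right map is not injective on cohomology. Since the $O_I$ are contractible, that map is quasi-isomorphic to $F'(V)\to G(V)$. ∎

### End of the proof

By (5) and Lemma 6.2(b), $E_2(F'(V))$ is concentrated in weight $|Z|$, and $E_2(F(V))$ in weight $|Z|+2$. So the map between them is zero. Thus $E_2(F'(V))$ injects into $E_2(G(V))$, and the latter has only these two weights.

By (2), the spectral sequence of $F'(V)$ degenerates at $E_2$. Also by (2), the only possible later differential for $G(V)$ is $d_{2n-1}$. If it vanished, then $F'(V)\to G(V)$ would be injective on $E_\infty$, and hence on cohomology. This contradicts Lemma 6.3, so $d_{2n-1}\ne0$.

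By Proposition 4.3, $U_n(\mathcal M_1)$ is not formal through arity $2n$ for $\mathcal M_1=\mathcal M(W)^\sharp$.

Let $W_0$ be the trivial bundle with trivial connection, and put $\mathcal M_0=\mathcal M(W_0)^\sharp$, using the same large $m$. By Proposition 5.1 and Lemma 4.1, $\mathcal M_0$ is realizable and has the same underlying matroid as $\mathcal M_1$. ∎

## 7. Proof of Theorem C

This section is independent of §§4–6 and has its own notation.

### The arrangement

Take five vertical lines $Z=\{1,\dots,5\}$, numbered from left to right and meeting at infinity. For each four-element subset $S=\{a<b<c<d\}$ of $Z$, draw five wires in a horizontal strip of their own, as follows.

| Position | Wires, bottom to top |
|---|---|
| left of $a$ | $e,\ h_a,\ h_b,\ h_c,\ e'$ |
| between $a$ and $b$ | $h_a,\ e,\ h_b,\ e',\ h_c$ |
| between $b$ and $c$ | $h_a,\ e',\ h_b,\ e,\ h_c$ |
| between $c$ and $d$ | $e',\ h_a,\ h_b,\ h_c,\ e$ |
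| right of $d$ | $e',\ h_c,\ h_b,\ h_a,\ e$ |

All these crossings lie on the vertical lines. They give the multiple points
$$\{a,e,h_a\},\ \ \{a,e',h_c\},\ \ \{b,e,e',h_b\},\ \ \{c,e,h_c\},\ \ \{c,e',h_a\},\ \ Y=\{h_a,h_b,h_c,d\}.$$
To the right of line 5, let wires from different strips cross once, in double points. This is an arrangement of 30 pseudolines. Let $\mathcal N$ be its oriented matroid, and put $\mathcal G=\mathcal G(\mathcal N)$.

The holonomy Lie algebra $\mathfrak h$ has generators $t_f$, with relations $[t_f,\sum_{f'\in P}t_{f'}]=0$ for rank 2 flats $P\ni f$. If $P$ is a subset of such a flat with $|P|\ge3$, put
$$\mathfrak f_P=\operatorname{Lie}(t_p:p\in P)\big/\big(\textstyle\sum_p t_p\big).$$
This is a free Lie algebra with trivial centre. Killing the other generators gives a map $\mathfrak h\to\mathfrak f_P$.

Suppose that $\pi_1U_2(\mathcal N)$ is 1-formal. Then, at a tope $B$, there is a Malcev completion $\theta:\operatorname{Aut}(B)\to\exp\widehat{\mathfrak h}$ whose linear part sends meridians of $f$ to $t_f$ (see [PS]). We derive a contradiction.

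### Step 1: making $\theta$ even

Let $\sigma$ be the involution $\gamma_{XX'}\mapsto\gamma_{X'X}^{-1}$ of $\mathcal G$. Let $\epsilon$ act by $(-1)^k$ on $\mathfrak h_k$.

The map $\epsilon\theta\sigma$ is a Malcev completion with the same linear part as $\theta$. So it equals $\psi\theta$ for a pro-unipotent automorphism $\psi$, and $\sigma^2=1$ gives $\epsilon\psi\epsilon=\psi^{-1}$. After replacing $\theta$ by $\psi^{1/2}\theta$, we have $\theta\sigma=\epsilon\theta$.

Extend $\theta$ to $\mathcal G$ by $\theta(\gamma_{BX})=\theta(\gamma_{BX}\gamma_{XB})^{1/2}$. Since $\sigma$ inverts $\gamma_{BX}\gamma_{XB}$, the identity $\theta\sigma=\epsilon\theta$ still holds.

Let $\theta_P$ be the projection of $\theta$ to $\exp\widehat{\mathfrak f}_P$. Say that $\theta$ *descends to $P$* if $\theta_P$ kills the meridians of all $f\notin P$. By (CL3), it then induces a homomorphism $\theta_{P,X}$ on $\operatorname{Aut}(X|_P)$ for every tope $X$. This homomorphism also intertwines $\sigma$ and $\epsilon$.

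### Step 2: descent to flats

Let $f$ be a wall of $X$, with meridian $m_f$ at $X$. Extending topes of $\mathcal N/f$ by the sign $X(f)$ defines a functor $\mathcal G(\mathcal N/f)\to\mathcal G$. Let $\Gamma_f\subset\operatorname{Aut}(X)$ be the image of its vertex group. By the defining relations, $\Gamma_f$ commutes with $m_f$.

Let $P$ be a rank 2 flat with $|P|\geq3$ and $f\notin P$. Then $(\mathcal N/f)|P=\mathcal N|P$, so $\Gamma_f$ surjects onto $\operatorname{Aut}(X|_P)$. A nonzero leading term of $\log\theta_P(m_f)$ would therefore be central in $\mathfrak f_P$. Hence $\theta$ descends to $P$. In particular it descends to $Z$ and to each $Y$.

### Step 3: perspectivity

Fix a strip. The wire $e$ matches $S=(a,b,c,d)$ with $Y=(h_a,h_b,h_c,d)$, because matched elements are parallel, up to sign, in $\mathcal N/e$. Use this matching to identify $\mathcal N|S$ with $\mathcal N|Y$. Identify both $\mathfrak f_S$ and $\mathfrak f_Y$ with $\mathfrak f=\operatorname{Lie}(t_a,t_b,t_c)$, and let $U$ be its enveloping algebra.

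**Lemma 7.1.** The map $\theta$ descends to $S$. If $e$ is a wall of $X$, then $\theta_{Y,X}=u\,\theta_{S,X}\,u^{-1}$ for some $u\in\widehat U$ with constant term $1$.

*Proof.* Let $\mathfrak f'$ and $\mathfrak f''$ be copies of $\mathfrak f$, with generators $p_s$ and $q_s$ for $s\in\{a,b,c\}$. Let $\mathfrak f''$ act on the abelian Lie algebra $U$ by left multiplication. Let $p_s$ act on $\mathfrak f''\ltimes U$ by the derivation
$$q_{s'}\mapsto\delta_{ss'}t_s\in U,\qquad v\mapsto-vt_s\quad(v\in U).$$
These actions exist because $\mathfrak f'$ and $\mathfrak f''$ are free. In $\mathfrak g=\mathfrak f'\ltimes(\mathfrak f''\ltimes U)$, the abelian ideal $U$ has quotient $\mathfrak f'\times\mathfrak f''$.

Define $\mathfrak h\to\mathfrak g$ by
$$t_s\mapsto p_s,\qquad t_{h_s}\mapsto q_s,\qquad t_e\mapsto 1\in U,\qquad t_d\mapsto-1-\sum_s(p_s+q_s),$$
sending all other generators to zero. The rank 2 flats of $S\cup Y\cup\{e\}$ are $S$, $Y$, $\{s,h_s,e\}$, $\{s,h_{s'}\}$ for $s\neq s'$, and $\{d,e\}$. Their relations follow from
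$$[p_s,q_{s'}]=\delta_{ss'}t_s,\qquad[q_s,1]=t_s,\qquad[p_s,1]=-t_s.$$

The two projections of the resulting map $\mathcal G\to\exp\widehat{\mathfrak g}$ are $\theta_S$ and $\theta_Y$. Both kill $m_e$ by Step 2, applied to $Z$ and $Y$. So $\log\theta(m_e)$ maps to some $u\in\widehat U$ with constant term $1$. Since $\Gamma_e$ commutes with $m_e$,
$$\theta_Y(g)\,u\,\theta_S(g)^{-1}=u\qquad(g\in\Gamma_e).\tag{6}$$

The group $\Gamma_e$ surjects onto $\operatorname{Aut}(X|_Z)$, through which $\theta_S$ factors. Its restrictions to $S$ and to $Y$ coincide under our identification. So if $g\in\Gamma_e$ restricts trivially to $S$, then $\theta_Y(g)=1$, and (6) gives $\theta_S(g)=1$. This proves descent, and (6) is then the required conjugacy. ∎

The lemma also applies to $e'$, which matches $S$ with $(h_c,h_b,h_a,d)$.

Since $\theta$ descends to all four-element subsets of $Z$, it descends to all triples in $Z$. By the conjugacy in Lemma 7.1, it also descends to all triples in each $Y$.

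### Step 4: a dilogarithm

Let $T=(i,j,k)$ be an ordered triple in $Z$ or in some $Y$. Put $\kappa=[t_i,t_j]\in\mathfrak f_T$, which is alternating in $(i,j,k)$.

The tope $X|_T$ has two walls $p,q$, and $\sigma$ inverts their meridians. So the logarithms of their images have only terms of odd degree. Hence there is a unique endomorphism $A$ of the plane $(\mathfrak f_T)_1$ with
$$\xi_s:=\log\theta_{T,X}(m_s)=t_s+[\kappa,At_s]+(\text{degree}\ge5),\qquad s=p,q .$$
Define alternating functions
$$\lambda_X(i,j,k)=\operatorname{tr}A,$$
$$L_X(i,j,k,l)=\lambda_X(j,k,l)-\lambda_X(i,k,l)+\lambda_X(i,j,l)-\lambda_X(i,j,k).$$

Suppose we conjugate by $1+w+\cdots$, where $w$ is a Lie element of degree 2. If $w$ projects to $w_{ijk}\kappa$ in $\mathfrak f_T$, this adds $2w_{ijk}$ to $\lambda_X(i,j,k)$. Checking on brackets of generators gives
$$w_{jkl}-w_{ikl}+w_{ijl}-w_{ijk}=0 .$$
So **such conjugations do not change $L$.**

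**Lemma 7.2.** If $e$ is a wall of $X$, then $L_X(a,b,c,d)=L_X(h_a,h_b,h_c,d)$. If $e'$ is a wall of $X$, then $L_X(a,b,c,d)=-L_X(h_a,h_b,h_c,d)$.

*Proof.* Write $u=1+u_1+u_2+\cdots$ in Lemma 7.1. The loops $\gamma_{XX'}\gamma_{X'X}$ have odd logarithms under both homomorphisms, and their linear parts span $\mathfrak f_1$. Comparing degree 2 gives $[u_1,\mathfrak f_1]=0$, so $u_1=0$. Comparing degree 3 gives $[u_2,\mathfrak f_1]\subset\mathfrak f$.

The Poincaré–Birkhoff–Witt decomposition is invariant under the adjoint action. So the symmetric part of $u_2$ is central in $U$, and hence zero. Thus $u_2$ is a Lie element and $L$ is unchanged. The sign for $e'$ comes from exchanging $h_a$ and $h_c$. ∎

**Lemma 7.3.** Let $X,X'$ be adjacent across $f$. Then $12(L_{X'}-L_X)(i,j,k,l)$ is an odd integer if $f\in\{i,j,k,l\}$, and zero otherwise.

*Proof.* Write $\theta(\gamma_{XX'})=\theta(m_f)^{1/2}\,y$. The identity $\theta\sigma=\epsilon\theta$ gives $\epsilon(y)=y$ and $\theta(\gamma_{X'X})=y^{-1}\theta(m_f)^{1/2}$. In particular, conjugation by $y$ does not change $L$.

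If $f\notin T$, then $\theta_{T,X'}=y^{-1}\theta_{T,X}\,y$.

Now let $f=p\in T=\{p,q,s\}$, where $X|_T$ has walls $p,q$ and $X'|_T$ has walls $p,s$. Write $m_p',m_s'$ for the meridians at $X'|_T$. In $\mathcal G(\mathcal N|T)$ the defining relations give
$$\gamma_{XX'}\,m'_s\,\gamma_{X'X}\,m_q=\gamma_{X,-X}\gamma_{-X,X}.$$
The right side is central, so $\theta_{T,X}$ kills it. After conjugating by $y$, the logarithms at $X'$ are therefore $\xi_p'=\xi_p$ and
$$\xi'_s=-\log\big(e^{\xi_p/2}e^{\xi_q}e^{\xi_p/2}\big).$$
The symmetric Baker–Campbell–Hausdorff formula gives, modulo degree 5,
$$\xi'_s=-\xi_p-\xi_q+\tfrac1{24}[t_p,[t_p,t_q]]-\tfrac1{12}[t_q,[t_q,t_p]]
=-\xi_p-\xi_q+\big[[t_p,t_q],\ \tfrac1{24}t_p+\tfrac1{12}t_s\big].$$
Since $[t_p,t_q]=\pm\kappa$, the trace changes by $\pm\frac1{12}$. If $f$ belongs to the quadruple, exactly three of its four triples contain $f$. ∎

### Step 5: the contradiction

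In the strip of $S$, look just to the right of the line $a$. Let $X$ be the region between $e$ and $h_b$, and $X'$ the region between $h_b$ and $e'$. They are adjacent across $h_b\notin S$, so $L_X(a,b,c,d)=L_{X'}(a,b,c,d)$. By Lemma 7.2,
$$2L_X(a,b,c,d)=(L_X-L_{X'})(h_a,h_b,h_c,d).$$
By Lemma 7.3, $24L_X(a,b,c,d)$ is an odd integer. By the same lemma and connectedness of the tope graph, this holds at every tope. It holds for each of the five sets $S$.

On the other hand, the definition of $L_X$ gives the five-term relation
$$\sum_{j=1}^5(-1)^jL_X(1,\dots,\widehat j,\dots,5)=0 .$$
A sum of five odd integers cannot vanish. So $\pi_1U_2(\mathcal N)$ is not 1-formal, and by [Su] the space $U_2(\mathcal N)$ is not formal. ∎
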